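\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
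\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The theta invariant and maximal modifying modules]
{The theta invariant and isolated singularities without maximal modifying modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Cohen-Macaulay local ring with an isolated singularity. O.~Iyama has conjectured that a maximal Cohen-Macaulay $R$-module without self-extensions has a bounded number of non-isomorphic indecomposable summands. When $R$ is Gorenstein of dimension three, this is equivalent to the existence of a maximal modifying module in the sense of Iyama and Wemyss. We show that the conjecture is false, even for hypersurfaces. The cone over a smooth complex quartic surface has no maximal modifying module whenever Hochster's theta pairing on its class group has large determinant. For Picard rank two, it suffices that the determinant exceed $20$. The same conclusion holds for the cone over any polarized K3 surface whose polarized Picard lattice lies outside a finite list.
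\end{abstract}

\maketitle

\section{Introduction}

If $R$ is a complete local ring and $M$ is a finitely generated $R$-module, we write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. The module $M$ is \emph{rigid}\footnote{This is a different notion from rigidity of $\Tor$.} if
\[
\Ext^1_R(M,M)=0 .
\]
In his work on higher Auslander-Reiten theory, O.~Iyama conjectured that the number of summands of a rigid Cohen-Macaulay module over an isolated singularity is bounded. He works with orders; for commutative rings the statement is as follows.

\begin{conj}\cite[\S 5.5]{Iy}\label{conj}
Let $R$ be a complete Cohen-Macaulay local ring with an isolated singularity. Then $|M|$ is bounded as $M$ ranges over the rigid maximal Cohen-Macaulay $R$-modules.
\end{conj}

The case of Gorenstein rings of dimension three is tied to birational geometry. Following O.~Iyama and M.~Wemyss \cite{IW1}, a reflexive module $M$ over a normal Gorenstein domain is \emph{modifying} if $\End(M)$ is maximal Cohen-Macaulay. It is \emph{maximal modifying} if, in addition, every reflexive $N$ for which $M\oplus N$ is modifying lies in $\add M$. The endomorphism rings of maximal modifying modules generalize the non-commutative crepant resolutions of \cite{VdB}, and they play the role of minimal models. Much of the theory in \cite{IW1} is conditional on their existence. For a three-dimensional Gorenstein isolated singularity, a maximal modifying module exists if and only if Conjecture~\ref{conj} holds; see Section~\ref{background}.\footnote{Some condition in codimension two is clearly needed. If $S$ is a normal Gorenstein surface singularity, then $N[[t]]$ is a modifying $S[[t]]$-module for every reflexive $S$-module $N$, and there are usually infinitely many indecomposable $N$.}

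Existence is known when there is a non-commutative crepant resolution \cite{IW1}, and for compound Du Val singularities \cite{We}. In type $A$ the modules have been classified \cite{BIKR,DH,IW2}. See \cite{Hi,To} for recent developments. A ring may have infinitely many indecomposable rigid modules \cite{IY}, but we know of no earlier commutative isolated singularity over which infinitely many of them have no extensions with one another.

For hypersurfaces, H.~Dao \cite{Dao} connected these questions with Hochster's pairing \cite{Ho}
\[
\theta(M,N)=\length \Tor^R_{2i}(M,N)-\length\Tor^R_{2i+1}(M,N),\qquad i\gg0 .
\]
If $\theta$ vanishes identically, then rigid maximal Cohen-Macaulay modules are free, and so the conjecture holds. W.~F.~Moore, G.~Piepmeyer, S.~Spiroff and M.~E.~Walker \cite{MPSW} showed that, for the cone over a smooth hypersurface, $\theta$ measures the failure of Hilbert polynomials to be multiplicative. They deduced from Hodge theory that in dimension three it is a positive definite form on the class group.

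In this paper we disprove Conjecture~\ref{conj}, and we use that form to state the result for hypersurfaces. The cone over a smooth quartic surface is a counterexample as soon as the determinant of $\theta$ is large; see Theorem~\ref{quartic}. This covers all quartics of Picard rank two, apart from five families. Theorem~\ref{general} shows that failure is the rule for cones over K3 surfaces: only finitely many polarized Picard lattices can give a maximal modifying module. It also provides factorial counterexamples.

The proof has two steps. The form $\theta$ occurs as a term in the discriminant of a Hilbert polynomial, and its positivity yields a vanishing theorem for a two-dimensional family of vector bundles. Integrating this family against powers of an ample line bundle then produces infinitely many rigid bundles with no extensions between their twists. In Section~\ref{extensions} we pass to finite flat covers and to hypersurfaces of any odd dimension $n\ge3$.

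Our three-dimensional examples are not rational singularities, and we make no assertion about that case.

\section{Background}\label{background}

The following notation is fixed for the remainder of the paper:
\begin{equation}\label{assumptions}
\begin{tabular}{ll}
$\bullet$ & $X$ is a complex projective K3 surface of Picard rank $\rho$.\\
$\bullet$ & $H$ is an ample class, $d=H^2$, and $F(j)=F\otimes\cO_X(jH)$.\\
$\bullet$ & $R=\bigoplus_{j\ge0}H^0(X,\cO_X(j))$, with irrelevant ideal $\fm$.\\
$\bullet$ & $\wh R$ is the $\fm$-adic completion of $R$.
\end{tabular}
\end{equation}
Since $\omega_X\cong\cO_X$ and $H^1(X,\cO_X(j))=0$ for all $j$, the ring $R$ is a normal Gorenstein domain of dimension three. It is regular away from $\fm$, and $\Cl(R)=\Pic(X)/\Z H$. If $X\subset\bP^3$ is a smooth quartic with equation $f$ and hyperplane class $H$, then $R=\C[x_0,\dots,x_3]/(f)$.

\subsection{Modifying modules}

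We need one theorem of Iyama and Wemyss \cite[\S4, especially 4.17 and 4.18]{IW1}. Let $S$ be a normal Gorenstein domain whose maximal ideals all have height three, and suppose $S$ has a maximal modifying module $M$. Then every modifying module $N$ is a summand of a maximal modifying module $M'$, and $\Hom_S(M,M')$ is a tilting $\End_S(M)$-module with endomorphism ring $\End_S(M')$.

Complete at a maximal ideal. The rings $\End(\wh M)$ and $\End(\wh{M'})$ are derived equivalent, and their Grothendieck groups of projective modules are free of ranks $|\wh M|$ and $|\wh{M'}|$. Hence
\begin{equation}\label{bound}
|\wh N|\le|\wh M|\qquad\text{for every modifying $S$-module $N$.}
\end{equation}

Maximal Cohen-Macaulay $\wh R$-modules $M$ and $N$ have depth three and are locally free on the punctured spectrum, so
\[
\Ext^1_{\wh R}(M,N)\cong H^2_\fm\big(\Hom_{\wh R}(M,N)\big).
\]
Thus a reflexive $\wh R$-module $M$ is rigid and maximal Cohen-Macaulay exactly when $\wh R\oplus M$ is modifying. If $|\wh R\oplus M|$ is as large as possible among such modules, then $\wh R\oplus M$ is maximal modifying. Together with \eqref{bound}, this gives the equivalence mentioned in the introduction. The argument applies to any complete three-dimensional Gorenstein isolated singularity.

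For a vector bundle $F$ on $X$, the graded module $\Gamma_*F=\bigoplus_{j\in\Z}H^0(X,F(j))$ is finitely generated, reflexive, and locally free away from $\fm$. We have
\begin{equation}\label{dictionary}
\Hom_R(\Gamma_*F,\Gamma_*F')=\Gamma_*(F^\vee\otimes F'),\qquad
H^2_\fm(\Gamma_*F)=\bigoplus_{j\in\Z}H^1(X,F(j)).
\end{equation}
So $\Gamma_*F$ is modifying if and only if $\Ext^1_X(F,F(j))=0$ for all $j\in\Z$.

Call $R$ \emph{unbounded} if there are vector bundles $F_1,F_2,\dots$ on $X$, of strictly increasing ranks, such that
\begin{equation}\label{unbounded}
\End_X(F_a)=\C\quad\text{and}\quad\Ext^1_X(F_a,F_b(j))=0
\qquad\text{for all $a,b\ge1$ and $j\in\Z$.}
\end{equation}

\begin{lem}\label{noMM}
If $R$ is unbounded, then none of $R$, $R_\fm$ and $\wh R$ has a maximal modifying module.
\end{lem}

\begin{proof}
Put $N_a=\Gamma_*F_a$. By \eqref{dictionary}, each $N_1\oplus\dots\oplus N_m$ is modifying, and so are its localization and its completion. The $N_a$ have distinct ranks. By \eqref{bound}, it is therefore enough to show that each $\wh N_a$ is indecomposable.

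The algebra $\End_R(N_a)\otimes_RR/\fm$ is finite-dimensional and $\Z$-graded, with degree zero part $\C$. Its radical is homogeneous, so its semisimple quotient has the same properties. A grading of a semisimple $\C$-algebra is given by an inner derivation, and so its degree zero part contains a complete set of primitive orthogonal idempotents. The semisimple quotient is therefore $\C$, and $\End(\wh N_a)$ is local.
\end{proof}

\subsection{The theta pairing}

For $C,D\in\Pic(X)_\Q$, set
\begin{equation}\label{theta}
\theta(C,D)=(C\cdot H)(D\cdot H)-d\,(C\cdot D),\qquad \theta(D)=\theta(D,D).
\end{equation}
By the Hodge index theorem, $\theta(D)\ge0$, with equality only for $D\in\Q H$. So $\theta$ induces a positive definite form on $\Cl(R)_\Q$.

When $X$ is a quartic, this is Hochster's pairing. Indeed, by \cite[Theorem 3.3 and Example 3.12]{MPSW},
\begin{equation}\label{MPSW}
\theta(M,N)=\theta\big(c_1(\widetilde M),c_1(\widetilde N)\big)
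\end{equation}
for finitely generated graded $R$-modules $M$ and $N$. In this case $H$ is primitive and $\Cl(R)\cong\Z^{\rho-1}$. We write $\det\theta$ for the determinant of $\theta$ on this lattice.

\subsection{Sheaves on K3 surfaces}

The Mukai vector of a coherent sheaf $F$ of rank $r$ is
\[
v(F)=\big(r,c_1(F),\chi(F)-r\big)\in\Z\oplus\Pic(X)\oplus\Z .
\]
For $w=(r,c,s)$, put $w^2=c^2-2rs$, an even integer. Riemann-Roch gives $v(F)^2=-\chi(F,F)$. By Serre duality, $v(F)^2\ge-2$ whenever $\End(F)=\C$. By a \emph{spherical class} we mean an integral vector $w=(r,c,s)$ with $r>0$ and $w^2=-2$. Twisting by $\cO_X(j)$ induces an isometry $w\mapsto w(j)$.

Slope stability, or $\mu$-stability, always refers to $H$ and to torsion-free sheaves. Let $v$ be a primitive vector of positive rank with $v^2=0$. We use the following results of Mukai \cite{Mu} and C\u{a}ld\u{a}raru \cite{Ca}; see also \cite[Chapters 10 and 16]{Hu}.
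\begin{enumerate}
\item[(M1)] There is a $\mu$-semistable sheaf with Mukai vector $v$.
\item[(M2)] Suppose the moduli space $Y$ of Gieseker stable sheaves with vector $v$ is non-empty and compact. Then $Y$ is a projective K3 surface. There are a Brauer class $\alpha$ on $Y$ and an $\alpha$-twisted universal sheaf $\cE$ on $X\times Y$, and
\[
\Phi\colon D^b(Y,\alpha^{-1})\to D^b(X),\qquad \Phi(G)=\bR p_{X*}(\cE\otimes p_Y^*G),
\]
is an equivalence.
\end{enumerate}
By Grothendieck duality, the inverse of $\Phi$ is $\Psi[2]$, where $\Psi(F)=\bR p_{Y*}(\cE^\vee\otimes p_X^*F)$.

\section{Statement of the results}\label{statements}

The proposition and the two theorems that open this section are proved in Section~\ref{proofs}.

Fix $\nu\in\Pic(X)_\Q$. To a vector $w=(r,c,s)$ we attach
\[
D=D(w)=c-r\nu\qquad\text{and}\qquad k=k(w)=D\cdot H .
\]
We say that $\nu$ is \emph{clear} if every spherical class with $0\le k\le rd$ satisfies
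\begin{equation}\label{clear}
k(rd-k)+\theta(D)>2d .
\end{equation}
This condition involves only the lattice $\Pic(X)$ and the vector $H$.

\begin{prop}\label{criterion}
Let $X$ and $R$ be as in \eqref{assumptions}. If $\Pic(X)_\Q$ contains a clear element, then $R$ is unbounded.
\end{prop}

For hypersurfaces, the criterion gives the following.

\begin{thm}\label{quartic}
Let $X\subset\bP^3_\C$ be a smooth quartic surface with homogeneous coordinate ring $R$. Assume that either
\begin{enumerate}
\item $\det\theta>72^{\rho-1}$, or
\item $\rho=2$ and $\det\theta>20$.
\end{enumerate}
Then $R$ is unbounded. In particular, none of $R$, $R_\fm$ and $\wh R$ has a maximal modifying module, and Conjecture~\ref{conj} fails for the isolated hypersurface singularity $\wh R$.
\end{thm}

For arbitrary polarizations we obtain:

\begin{thm}\label{general}
Let $X$ and $R$ be as in \eqref{assumptions}.
\begin{enumerate}
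\item There is a finite list of pairs, each consisting of a lattice and a vector in it, such that $R$ is unbounded unless $(\Pic X,H)$ is isomorphic to a pair on the list.
\item If $\Pic(X)=\Z H$ and $d\ge10$, then the factorial ring $R$ is unbounded.
\end{enumerate}
\end{thm}

The list in (1) is a single list, independent of both $d$ and $\rho$.

\begin{example}\label{ex}
Consider an even lattice with basis $H,C$, where $H^2=4$, and put $\Delta=(C\cdot H)^2-4C^2$. Every positive integer congruent to $0$, $1$ or $4$ modulo $8$ arises in this way. When $\Delta>0$, the lattice is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}, and after applying an isometry we may assume that $H$ is nef.

By \cite{SD}, $H$ is then very ample unless some class $D$ has $(D^2,D\cdot H)$ equal to $(0,1)$, $(0,2)$ or $(-2,0)$. Such a class has $\theta(D)=1$, $4$ or $8$, and one exists exactly when $\Delta\le8$. So every such $\Delta>8$ is the value of $\det\theta$ on a smooth quartic of Picard rank two.

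Theorem~\ref{quartic} applies to all of these quartics except those with $\Delta=9,12,16,17,20$. The exceptions are the quartics containing, respectively, a line, a conic, an elliptic quartic curve, a twisted cubic, or a sextic curve of genus three. We do not decide these five cases.
\end{example}

The modules $\Gamma_*F_a$ need not be Cohen-Macaulay. Their existence nevertheless affects every rigid Cohen-Macaulay module.

\begin{cor}\label{rigid}
Suppose $R$ is unbounded, and let $M$ be any rigid maximal Cohen-Macaulay $\wh R$-module. Then there are pairwise non-isomorphic indecomposable maximal Cohen-Macaulay modules $M_1,M_2,\dots$, none in $\add(\wh R\oplus M)$, such that $M\oplus M_1\oplus\dots\oplus M_m$ is rigid for every $m$. In particular, the stable category of maximal Cohen-Macaulay $\wh R$-modules has no maximal rigid object.
\end{cor}

\begin{proof}
The module $\wh R\oplus M$ is modifying, and by Lemma~\ref{noMM} it is not maximal. So there is an indecomposable reflexive module $M_1\notin\add(\wh R\oplus M)$ such that $\wh R\oplus M\oplus M_1$ is modifying. Then $M\oplus M_1$ is rigid and maximal Cohen-Macaulay, and we repeat the argument.
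\end{proof}

For a quartic, $\theta$ also counts the stable maps between these modules.

\begin{cor}\label{cartan}
Let $X$ be as in Theorem~\ref{quartic}, and let $M_1,M_2,\dots$ be as in Corollary~\ref{rigid}. There are non-zero classes $c_a\in\Cl(R)$ with
\[
\length\underline{\Hom}_{\wh R}(M_a,M_b)=\theta(c_a,c_b)\qquad\text{for all $a,b$.}
\]
Thus the stable endomorphism algebra of $M_1\oplus\dots\oplus M_m$ has $m$ simple modules, while its Cartan matrix has rank at most $\rho-1$.
\end{cor}

\begin{proof}
In characteristic zero, a rigid $\wh R$-module is the completion of a graded $R$-module \cite[Proposition 6.1]{KMV}. So \eqref{MPSW} applies, and we let $c_a$ be the class of $c_1$ of a graded module that completes to $M_a$. For maximal Cohen-Macaulay modules $M$ and $N$, dualizing a complete resolution gives $\wh{\Ext}{}^{\,i}(M,N)\cong\wh{\Tor}_{-i-1}(M^*,N)$, and both sides have period two. Hence, for completions of graded modules,
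\begin{equation}\label{euler}
\length\underline{\Hom}(M,N)-\length\Ext^1(M,N)=-\theta(M^*,N)=\theta(M,N).
\end{equation}
The last equality holds because dualizing changes the sign of $c_1$. This proves the formula, and $c_a\ne0$ because $M_a$ is not free.
\end{proof}

\begin{rem}
Some hypothesis on $\theta$ is necessary in Theorem~\ref{quartic}. If $\rho=1$, then $\theta=0$, and \eqref{euler} recovers Dao's result \cite{Dao} that every rigid maximal Cohen-Macaulay module is free. So $\wh R$ is its own maximal modifying module for a very general quartic. By Theorem~\ref{general}(2), this consequence of factoriality does not extend from hypersurfaces to Gorenstein rings.
\end{rem}

\section{Hilbert polynomials and a vanishing theorem}\label{hilbert}

Throughout this section, $\nu$ is a clear element of $\Pic(X)_\Q$. Let $r_0$ be the least positive integer for which
\[
v=r_0\,(1,\nu,\nu^2/2)
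\]
is integral. Then $v$ is primitive and $v^2=0$.

For $w=(r,c,s)$, with $D$ and $k$ as in Section~\ref{statements}, put $t=s-c\cdot\nu+r\nu^2/2$ and
\[
P_w(x)=\frac{rd}{2}\,x^2+kx+t .
\]
If $E$ and $F$ are bundles with Mukai vectors $v$ and $w$, then $r_0P_w(x)=\chi(E,F(x))$ is the Hilbert polynomial of $\Hom_R(\Gamma_*E,\Gamma_*F)$. Expanding gives $w^2=D^2-2rt$. Therefore the discriminant of $P_w$ is
\begin{equation}\label{disc}
k^2-2rdt=\theta(D)+d\,w^2 .
\end{equation}
For a quartic, this amounts to the formula of \cite[Lemma 4.2]{MPSW}, applied to the class of $E^\vee\otimes F$ and its dual.

For $j\ge1$, define
\[
\lambda_j(w)=jP_w'(0)-2P_w(0)=jk-2t,
\]
and write $\lambda_j(F)$ for $\lambda_j(v(F))$. This is additive on short exact sequences. The pair $(k,t)$ equals $(0,0)$ for $v$, and it equals $(r_0jd,\,r_0j^2d/2)$ for $v(j)$. Hence
\begin{equation}\label{zero}
\lambda_j(v)=\lambda_j(v(j))=0 .
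\end{equation}
On the other hand, \eqref{disc} gives
\begin{equation}\label{three}
rd\cdot\lambda_j(w)=k(jrd-k)+\theta(D)+d\,w^2 .
\end{equation}

\begin{lem}\label{positive}
Let $j\ge1$, and let $F$ be a $\mu$-stable sheaf of rank $r$ with $0\le k(v(F))\le jrd$. Then $\lambda_j(F)\ge0$. If equality holds, then $F$ is locally free and $v(F)$ is a positive integer multiple of $v$ or of $v(j)$.
\end{lem}

\begin{proof}
The double dual $F^{\vee\vee}$ is a $\mu$-stable bundle with the same rank and first Chern class as $F$, and
\[
\lambda_j(F)=\lambda_j(F^{\vee\vee})+2\length(F^{\vee\vee}/F).
\]
So we may assume that $F$ is locally free. Put $w=v(F)$. Since $\End(F)=\C$, either $w^2=-2$ or $w^2\ge0$.

Suppose $w^2=-2$. Choose $i\in\{0,\dots,j-1\}$ so that $k'=k-ird$ lies between $0$ and $rd$. The class $w(-i)$ is spherical, and its invariants are $D-irH$ and $k'$. We have $k\ge k'$, $jrd-k\ge rd-k'$ and $\theta(D-irH)=\theta(D)$. As $\nu$ is clear,
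\[
k(jrd-k)+\theta(D)\ \ge\ k'(rd-k')+\theta(D-irH)\ >\ 2d .
\]
Thus $\lambda_j(w)>0$ by \eqref{three}.

Suppose $w^2\ge0$. Then all three terms on the right of \eqref{three} are non-negative. If they all vanish, then $w^2=0$, the integer multiple $jrd$ or $0$ equals $k$, and $D\in\Q H$ by the definiteness of $\theta$. So $c/r$ equals $\nu$ or $\nu+jH$, and $w$ is proportional to $v$ or to $v(j)$. Both of these vectors are primitive.
\end{proof}

The second part of the next proposition is modeled on Mumford's deduction of Kodaira vanishing from Bogomolov's inequality, as developed in \cite{Re,AB}. Condition \eqref{clear} was suggested by the position of the spherical classes in Bridgeland's space of stability conditions \cite{Br}, although we do not use that theory.

\begin{prop}\label{vanishing}
Let $E$ and $E'$ be $\mu$-semistable sheaves with Mukai vector $v$.
\begin{enumerate}
\item $E$ is $\mu$-stable and locally free.
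\item $\Ext^1_X(E,E'(j))=\Ext^2_X(E,E'(j))=0$ for all $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $E$ so that the factors are $\mu$-stable and have the slope of $E$; that is, they have $k=0$. By \eqref{zero}, the values of $\lambda_1$ on these factors sum to zero. By Lemma~\ref{positive}, each factor is locally free and its Mukai vector is a positive integer multiple of $v$. Hence there is only one factor, which proves (1).

By Serre duality, (2) asserts that $\Hom(E'(j),E)$ and $\Ext^1(E'(j),E)$ vanish. The first does by stability. For the second, consider an extension
\[
0\to E\to V\to E'(j)\to0 .
\]
Refine the slope Harder-Narasimhan filtration of $V$ to a filtration with $\mu$-stable factors. Their slopes lie between those of $E$ and $E'(j)$, so Lemma~\ref{positive} applies to each of them. Since $\lambda_j(V)=0$ by \eqref{zero}, every factor is locally free, with Mukai vector a positive integer multiple of $v$ or $v(j)$.

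These two vectors are linearly independent and $v(V)=v+v(j)$. So there are exactly two factors, and the first is a $\mu$-stable bundle $V_1\subset V$ with vector $v(j)$. As $\Hom(V_1,E)=0$, the composite $V_1\to E'(j)$ is non-zero. A non-zero map between $\mu$-stable bundles of the same slope is an isomorphism. Hence the extension splits.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We first turn the family of bundles from Section~\ref{hilbert} into a sequence of rigid bundles. We then find clear elements in the lattices under consideration.

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $\nu$ be clear, and let $v$ be as in Section~\ref{hilbert}. By Proposition~\ref{vanishing}(1), slope and Gieseker stability and semistability all coincide for sheaves with vector $v$. Their moduli space $Y$ is therefore compact, and it is non-empty by (M1). Thus (M2) applies, and $\cE$ is locally free. Write $E_y$ for the bundle corresponding to $y\in Y$.

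Fix $m$ so large that $G=\Psi(\cO_X(m))$ is a twisted vector bundle. Since $\Psi$ is an equivalence,
\begin{equation}\label{G}
\End(G)=\C\qquad\text{and}\qquad\Ext^1(G,G)=H^1(X,\cO_X)=0 .
\end{equation}
The twists cancel in $\cU=\cE\otimes p_Y^*G$, so this is an ordinary vector bundle on $X\times Y$. Its restriction to $X\times\{y\}$ is a sum of copies of $E_y$. Choose an ample line bundle $A$ on $Y$ and put
\[
F_a=\Phi(G\otimes A^a)=\bR p_{X*}(\cU\otimes p_Y^*A^a).
\]
For $a\gg0$, Serre vanishing shows that $F_a$ is a vector bundle. Its rank is a quadratic polynomial in $a$ with positive leading coefficient. We check \eqref{unbounded} according to the sign of $j$.

Since $\Phi$ is an equivalence,
\[
\Ext^i_X(F_a,F_b)=H^i(Y,G^\vee\otimes G\otimes A^{b-a}).
\]
By \eqref{G}, we get $\End(F_a)=\C$ and $\Ext^1(F_a,F_a)=0$. By Serre vanishing and duality, $\Ext^1(F_a,F_b)=0$ whenever $|a-b|$ is sufficiently large.

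Now let $j\ge1$. As $\Phi^{-1}=\Psi[2]$, we have
\begin{equation}\label{H3}
\Ext^1_X(F_a,F_b(j))=\mathbb H^3(Y,A^{-a}\otimes K_{b,j}),
\qquad\text{where } K_{b,j}=G^\vee\otimes\Psi(F_b(j)).
\end{equation}
We claim that there is a $b_0$ such that the complex $K_{b,j}$ is a sheaf in degree zero for all $b\ge b_0$ and all $j\ge1$.

To see this, work on $Y\times X\times Y$. Let $\cU_1$ and $\cU_2$ be the pull-backs of $\cU$ that use the first and the second copy of $Y$, and set $\cG=\cU_1^\vee\otimes\cU_2$. Let $\pi$ be the projection to the first copy of $Y$. Flat base change and the projection formula give
\[
K_{b,j}=\bR\pi_*\big(\cG\otimes(\cO_Y\boxtimes\cO_X(j)\boxtimes A^b)\big).
\]
The bundle $\cG$ has a left resolution, possibly infinite, by finite sums of line bundles $A^{-i}\boxtimes\cO_X(-i)\boxtimes A^{-i}$. Since $\pi$ has relative dimension four, the higher direct images of a twist of $\cG$ vanish if those of the first four terms of the twisted resolution do. By the K\"unneth formula and Serre vanishing, there is an $n_0$ such that this happens whenever $j\ge n_0$ and $b\ge n_0$.

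It remains to treat the finitely many $j$ with $1\le j<n_0$. For these, push forward along $X$ first. The cohomology of $\cG\otimes\cO_X(j)$ on the fiber over $(y,y')$ is a sum of copies of $\Ext^*_X(E_y,E_{y'}(j))$. By Proposition~\ref{vanishing}(2), it is concentrated in degree zero for every $(y,y')$. So the derived direct image on $Y\times Y$ is a vector bundle. Serre vanishing along the second factor now shows that $K_{b,j}$ is a sheaf for $b\gg0$. This proves the claim.

Because $\dim Y=2$, the claim implies that the groups \eqref{H3} vanish for all $a$, all $b\ge b_0$ and all $j\ge1$. By Serre duality on $X$, we also have $\Ext^1(F_a,F_b(j))=0$ for all $a\ge b_0$ and $j\le-1$. Thus, after replacing $A$ by a sufficiently high power, the $F_a$ with $a\ge1$ are vector bundles of strictly increasing ranks that satisfy \eqref{unbounded}.
\end{proof}

A spherical class with $0\le k\le rd$ that violates \eqref{clear} will be called an \emph{obstruction} for $\nu$.

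\begin{lem}\label{obstruction}
Let $q\ge2$ be an integer, and let $c_0\in\Pic(X)$ satisfy $c_0^2/2\not\equiv-1\pmod q$. Let $w=(r,c,s)$ be an obstruction for $\nu=c_0/q$.
\begin{enumerate}
\item If $q$ divides $r$, then $r=q=2$ and $0<k<2d$.
\item There is a class $B\in\Pic(X)$ with
\[
B\equiv-rc_0\pmod{q\Pic(X)},\qquad\theta(B)\le2dq^2,\qquad|B\cdot H|\le4q .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $r=mq$. Then $D=c-mc_0$ lies in $\Pic(X)$, so $k$ is an integer.

Assume first that $k=0$. Then $-dD^2=\theta(D)\le2d$, so either $D^2=-2$ or $D=0$. In the first case $D$ or $-D$ is effective by Riemann-Roch. This contradicts $D\cdot H=0$, since $H$ is ample. In the second case the equation $w^2=-2$ reads
\[
m^2c_0^2/2+1=mqs .
\]
This forces $m=1$ and $c_0^2/2\equiv-1\pmod q$, contrary to hypothesis. So $k\neq0$. If $k=rd$, then $w(-1)$ is an obstruction of the same rank with $k=0$, so this is also impossible.

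Hence $0<k<rd$, and $2d\ge k(rd-k)\ge rd-1$. As $d\ge2$, this gives $r\le2$ and proves (1).

For (2), take $B=qD$ if $k\le rd/2$, and $B=q(D-rH)$ otherwise. Then $\theta(B)=q^2\theta(D)\le2dq^2$. Also $|B\cdot H|=qk'$, where $k'=\min(k,rd-k)$. From $k'rd/2\le k(rd-k)\le2d$ we get $k'\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
By Proposition~\ref{criterion}, Lemma~\ref{noMM} and Corollary~\ref{rigid}, it suffices to find a clear element.

Assume (1). The classes $B$ with $\theta(B)\le72$ do not span $\Cl(R)/3\Cl(R)$. For otherwise $\rho-1$ of them would generate a sublattice of finite index, and Hadamard's inequality for the positive definite form $\theta$ would give $\det\theta\le72^{\rho-1}$. Choose $c_0\in\Pic(X)$ whose class lies outside their span. The function
\[
i\longmapsto(c_0+iH)^2/2=c_0^2/2+i(c_0\cdot H)+2i^2
\]
is not constant modulo $3$, so we may assume that $c_0^2/2\not\equiv-1\pmod3$. By Lemma~\ref{obstruction}, an obstruction for $c_0/3$ would give a class $B\equiv\pm c_0\pmod 3$ with $\theta(B)\le72$. Hence $c_0/3$ is clear.

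Assume (2). Choose a basis $H,C$ of $\Pic(X)$, and put $e=C\cdot H$ and
\[
\Delta=\det\theta=e^2-4C^2 .
\]
Replacing $C$ by $\pm C+iH$, we can change $e$ to any integer congruent to $\pm e$ modulo $4$. We have $\Delta\equiv e^2\pmod8$, so $\Delta$ is congruent to $0,1,4,8,9$ or $12$ modulo $16$. If $n$ denotes the coefficient of $C$ in $D$, then \eqref{clear} becomes
\begin{equation}\label{ranktwo}
k(4r-k)+\Delta n^2>8 .
\end{equation}

\emph{Case 1: $\Delta\equiv0,1,4,9\pmod{16}$.}
Arrange that $e\in\{1,2,3,4\}$ and $e^2\equiv\Delta\pmod{16}$. Then $C^2/2$ is even, so Lemma~\ref{obstruction} applies to $\nu=C/2$.

An obstruction of even rank has $r=2$, $D\in\Pic(X)$ and $0<k<8$. Then either $n$ is a non-zero integer or $k=4$, and \eqref{ranktwo} holds in both cases.

If $r$ is odd, then $D\in C/2+\Pic(X)$, and \eqref{ranktwo} is immediate unless $n=\pm1/2$. In that event $k\equiv\pm e/2\pmod4$, so the left side of \eqref{ranktwo} is at least $(e(8-e)+\Delta)/4$. For $e=1,2,3,4$ we have $\Delta\ge33,36,25,32$ respectively, so this quantity is at least $10$.

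\emph{Case 2: $\Delta\equiv8\pmod{16}$.}
Here $\Delta\ge24$, and we may take $e=0$. Let $c_0=H+2C$ and $q=4$. The integer $c_0^2/2$ is even, so an obstruction for $c_0/4$ has rank not divisible by $4$. Every class in $\Pic(X)$ has degree divisible by $4$, so $k$ is an integer congruent to $-r$ modulo $4$. If $r$ is odd, then $k(4r-k)\ge3$ and $\Delta n^2\ge\Delta/4\ge6$. If $r\equiv2\pmod4$, then $k(4r-k)\ge12$. In either case \eqref{ranktwo} holds.

\emph{Case 3: $\Delta\equiv12\pmod{16}$.}
By (1) we may assume that $\Delta\in\{28,44,60\}$. Take $e=2$, $c_0=2H+4C$ and $q=9$. Then $c_0^2/2=32-2\Delta$ is congruent to $3$, $7$ or $2$ modulo $9$. So an obstruction for $c_0/9$ has $r\equiv\pm i\pmod9$ for some $i\in\{1,2,3,4\}$; in particular, $r\ge i$.

If $|n|\ge5/9$, then $\Delta n^2>8$. Otherwise $|9n|\le4$, and the congruence $9D\equiv\mp ic_0\pmod 9$ determines $9D$ up to sign and up to multiples of $9H$. Let $\kappa$ be the distance from $9k$ to $36\Z$. We find:
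\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
\pm9D \bmod 9H&2H+4C&4H-C&-3H+3C&-H-2C\\
\kappa&16&14&6&8\\
\kappa(36i-\kappa)+28(9n)^2&768&840&864&1200
\end{array}
\]
The last row is a lower bound for $81$ times the left side of \eqref{ranktwo}. Each entry exceeds $648=81\cdot8$, so there is no obstruction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For (1), let
\[
\Sigma=\{B\in\Pic(X):\ \theta(B)\le50d\ \text{ and }\ |B\cdot H|\le20\}.
\]
Suppose that $\Sigma$ does not span $\Pic(X)/5\Pic(X)$, and choose $c_0$ outside its span. Replacing $c_0$ by $2c_0$ if necessary, we have $c_0^2/2\not\equiv-1\pmod5$. Then $c_0/5$ is clear by Lemma~\ref{obstruction}, and so $R$ is unbounded.

Otherwise $\Sigma$ contains a basis $B_1,\dots,B_\rho$ of $\Pic(X)_\Q$. By \eqref{theta} and the Cauchy-Schwarz inequality for $\theta$,
\[
|B_a\cdot B_b|\le\frac{400+50d}{d}\le250 .
\]
Since $\rho\le20$, there are finitely many possibilities for the Gram matrix of the lattice $L$ spanned by the $B_a$. The lattice $\Pic(X)$ lies between $L$ and its dual, and $H$ is determined by the bounded integers $B_a\cdot H$. This leaves finitely many pairs $(\Pic X,H)$.

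For (2), we take $\nu\in\Q H$. Writing $D=xH$ with $0\le x\le r$, condition \eqref{clear} becomes $d\,x(r-x)>2$. For each choice of $\nu=c_0/q$ below, Lemma~\ref{obstruction} shows that an obstruction has rank prime to $q$. Thus $x\in\frac1q\Z\setminus\Z$.

If $d\not\equiv2\pmod5$, take $\nu=2H/5$. Then $x(r-x)=6/25$ when $r=1$, and $x(r-x)\ge9/25$ when $r\ge2$. This suffices for $d\ge10$. If $d\equiv2\pmod5$ and $d\ge22$, take $\nu=H/5$ and use $x(r-x)\ge4/25$. Finally, if $d=12$, take $\nu=H/3$ and use $x(r-x)\ge2/9$.
\end{proof}

\section{Extensions of the main theorems}\label{extensions}

The following theorem gives counterexamples that are not cones over K3 surfaces.

\begin{thm}\label{flat}
Let $R$ be as in \eqref{assumptions} and unbounded. Let $\wh R\to S$ be a finite flat homomorphism to a normal Gorenstein local domain. Then $S$ has no maximal modifying module.
\end{thm}

\begin{proof}
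Let $\wh N_a$ be the indecomposable modules from the proof of Lemma~\ref{noMM}, and set $N_a'=\wh N_a\otimes_{\wh R}S$. Since $S$ is finite and free over $\wh R$, every finite sum of the $N_a'$ is a modifying $S$-module.

Suppose $S$ has a maximal modifying module. By \eqref{bound}, all the $N_a'$ then lie in $\add T$ for a single finitely generated $S$-module $T$. As an $\wh R$-module, $N_a'$ is a sum of copies of $\wh N_a$. So every $\wh N_a$ is a summand of the finitely generated $\wh R$-module $T$. This contradicts the Krull-Schmidt theorem.
\end{proof}

\begin{example}
Let $f$ define a quartic as in Theorem~\ref{quartic}. Choose general coordinates, so that the restriction of $f$ to each coordinate subspace has no critical point other than $0$. For any positive integers $e_0,\dots,e_3$, the ring
\[
S=\C[[y_0,\dots,y_3]]\big/\big(f(y_0^{e_0},\dots,y_3^{e_3})\big)
\]
then has an isolated singularity, and it is finite and free over $\wh R$. (Covers of this kind are also used in \cite[\S6]{MPSW}.) By Theorem~\ref{flat}, Conjecture~\ref{conj} fails for $S$. Taking all the $e_i$ equal gives counterexamples among the cones over smooth surfaces in $\bP^3$ of every degree divisible by four.
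\end{example}

\begin{example}
With $f$ as above and $m\ge0$, let
\[
S_m=\C[[x_0,\dots,x_3,u_1,v_1,\dots,u_m,v_m]]\big/(f+u_1v_1+\dots+u_mv_m).
\]
By Kn\"orrer periodicity \cite{Kn}, the stable categories of maximal Cohen-Macaulay modules over $S_m$ and over $\wh R$ are equivalent as triangulated categories. So the conclusion of Corollary~\ref{rigid} holds for $S_m$. Thus Conjecture~\ref{conj} fails for isolated hypersurface singularities of every odd dimension $n\ge3$.
\end{example}

\end{document}
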